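# Sylow synchronization in finite solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Lisi–Sabatini synchronization conjecture for all finite solvable groups, in a stronger form: one element simultaneously realizes any prescribed family of inclusion-minimal Sylow intersections, one for each prime.

## 1. Introduction

All groups are finite. Lisi and Sabatini [LS] proposed the following conjecture, which is Problem 21.26 in the Kourovka Notebook.

**Conjecture.** Given a Sylow $p$-subgroup $P_p$ of $G$ for each prime $p$, there is $x\in G$ such that $P_p\cap P_p^x$ is inclusion-minimal in $\{P_p\cap P_p^g:g\in G\}$ for every $p$.

Say that $G$ has $(*)_p$ if two Sylow $p$-subgroups intersect in $O_p(G)$, and that $G$ has $(*)$ if this holds for all $p$. The conjecture was proved in [LS] for groups of order $p^aq^b$, metanilpotent groups of odd order, and large symmetric and alternating groups. Burness and Huang [BH] proved it for non-alternating simple groups. Huang, Lisi, Rizzoli and Sabatini [HLRS] proved it for all symmetric and alternating groups, and for solvable groups *all of whose quotients have* $(*)$. The solvable case remained open, even for groups with $(*)$, where it is Conjecture B of [LS]. We settle it.

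**Theorem 1.** Let $G$ be solvable, and for each prime $p$ let $P_p,Q_p,S_p$ be Sylow $p$-subgroups of $G$. Then there is $x\in G$ such that
$$P_p\cap Q_p^x\le P_p\cap S_p\qquad\text{for every }p.$$

**Corollary 2.** Let $G$ be solvable.

1. The conjecture holds for $G$, and the inclusion-minimal intersections can be prescribed arbitrarily.
2. If $A,B\le G$ are nilpotent and $G$ has $(*)_p$ for each $p$ dividing both $|A|$ and $|B|$, then $A\cap B^x\le F(G)$ for some $x$.
3. If $A=\prod A_p$ is a nilpotent Hall subgroup, then $\min_x|A\cap A^x|=\prod_p\min_x|A_p\cap A_p^x|$.

*Proof.* For (1) and (3), take $Q_p=P_p$ and let $P_p\cap S_p$ be the desired intersection. For (2), take $P_p\ge A_p$, $Q_p\ge B_p$ and, for the relevant primes, $P_p\cap S_p=O_p(G)$. ∎

As in [HLRS], we turn Sylow intersections into stabilizers of translated vectors. There, the hypothesis on quotients makes the groups belonging to different primes commute. In general they do not. Our main device is to change the requirements at higher chief factors, so that the groups acting on a lower factor become manageable. The lower factor then restores the original requirements.

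Colouring blocks by orbits is a classical method (see [Pa], [Gl]), as is counting fixed spaces in primitive groups (see [MW], [YVV]). The proof uses neither a computer nor the classification of simple groups. The conjecture remains open for general non-solvable groups.

## 2. Tools

Modules are finite vector spaces over a prime field $\mathbb F_r$. A vector is *regular* if its stabilizer acts trivially on the module. A *block system* is a direct decomposition whose summands are permuted by the group. For a block $X$, we write $K_X$ for the group induced on $X$ by its stabilizer in $K$, and $v_X$ for the component of $v$. The $p$-part of an integer $n$ is $n_p$.

### Standard facts

**(F1)** ([We], [CF].) Let a $p$-group $K$ act on a module, with $p\ne r$.

- If $p$ is odd, there is a system of blocks, called *lines*, of dimension at most the order of $r$ modulo $p$, such that each $K_X$ is cyclic and semiregular on nonzero vectors. If $K$ is $\mathbb F_q$-linear and $p\mid q-1$, then $K$ is monomial, with $p$-elements as its nonzero entries.
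- If $p=2$, there is a system of blocks $X\cong\mathbb F_q$, called *cells*, with $K_X\le\Gamma L_1(q)$. Here $q=r$, or $q=r^2$ and $r\equiv3\pmod4$.

**(F2)** ([MW, §1], [YVV, §2].) A solvable primitive irreducible group $H\le GL(X)$ has normal subgroups $Z\le F\le C$ with the following properties.

- $Z$ is cyclic, contains all abelian normal subgroups of odd order, and spans a field $\mathbb F_q$, where $q=r^f$. The group $H$ is semilinear over this field, with linear part $C$.
- $F$ is a central product of $Z$ and extraspecial groups. It contains $O_p(H)$ for odd $p$.
- $|F/Z|=e^2$, every prime divisor of $e$ divides $q-1$, and $\dim_{\mathbb F_q}X=em$. If $e=1$ then $m=1$.
- $C/F$ acts faithfully, symplectically and completely reducibly on $F/Z$.

Also, a solvable completely reducible subgroup of $GL_d(p)$ has Sylow $p$-subgroups of order at most $p^{d-1}$ (see [GGLV]).

**(F3)** Let $F$ be an absolutely irreducible central product of scalars and extraspecial groups, of degree $e$, and put $M=F/Z(F)$. Let a linear map $g$ normalize $F$ and have prime order $p\ne r$ modulo scalars. Let $\theta(g)$ be the absolute value of its Brauer character, divided by $e$.

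Computing the trace of conjugation by $g$ in the basis of the matrix algebra indexed by $M$ gives
$$\theta(g)=0\quad\text{or}\quad\theta(g)=|M:C_M(g)|^{-1/2}.$$
The second case requires $g$ to centralize the preimage of $C_M(g)$. It therefore occurs for at most $|M:C_M(g)|$ elements of the coset $gM$.

Each eigenspace of $g$, or of any $g\otimes h$, has relative dimension at most $(1+(p-1)\theta)/p$. For $p=2$, either $\theta=0$ or $1/\theta$ is an integer at least $2$. For odd $p$ the relative dimension is less than $0.72$. It is at most $1/2$ if $p$ is odd and $e$ is a power of $2$: for $p=3$, split off a tensor factor of dimension two, and for $p\ge5$ use $\theta\le1/4$.

### Colouring lemmas

A colouring or subset is *distinguishing* for a permutation group if its stabilizer is trivial.

**Lemma 2.1.** Let $S\le\mathrm{Sym}(\Delta)$ be a $p$-group. Suppose the points are coloured one at a time, and before each step we may forbid some colours.

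(a) If $p$ is odd, then for any order of the points, forbidding at most one colour at each step can force a distinguishing colouring.

(b) If $p=2$, then for a suitable order, forbidding at most two colours at each step can force a distinguishing colouring that is not conjugate to either of two given colourings.

*Proof.* Enlarge $S$ to a Sylow subgroup and treat each orbit separately. Then $\Delta$ is the set of leaves of a complete $p$-ary tree.

(a) At each internal vertex, consider the second child to be completed. At its last leaf, forbid the colour that would give it the same multiset of colours as the first child. Since $p\ge3$, this leaf is not the last one below the vertex. So no leaf is used twice.

(b) Use induction on the depth. The conjugacy class of a colouring is the unordered pair of the classes of its halves. To avoid $\{a,b\}$ and $\{c,d\}$, colour the left half avoiding $a$ and $b$. If it receives class $x$, colour the right half avoiding $x$ and any $y$ with $\{x,y\}=\{c,d\}$. ∎

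We apply this to block systems, colouring each block by the orbit of the chosen component. Thus a $p$-group $K$ has a regular vector if every $K_X$ has two regular orbits ($p$ odd) or three ($p=2$). In particular, by (F1), if $p$ is odd and not a Mersenne prime, every $p$-group has a regular vector in characteristic $2$. Abelian groups have regular vectors in every coprime action.

The next lemma is a variant of [HLRS, Proposition 2.3] and uses the same tensor decomposition.

**Lemma 2.2.** Let $K_\ell\le GL(V)$ be pairwise commuting $\ell$-groups, for distinct odd primes $\ell\ne r$. Let $V\neq0$ and $\tau_\ell\in V$.

(a) If $r$ is odd, at least three vectors $v$ make $v+\tau_\ell$ regular for $K_\ell$, for all $\ell$.

(b) If $r=2$ and $w_\ell\in V$, some $v$ satisfies $C_{K_\ell}(v+\tau_\ell)\le C_{K_\ell}(w_\ell)$ for all $\ell$. If $C_V(K_p)=0$ for some $p\ne\ell$, then $K_\ell$ has a regular vector.

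*Proof.* We may assume that $\prod K_\ell$ is irreducible, with endomorphism field $\mathbb F_q$, and omit the primes acting trivially. If none remain, there is nothing to prove. Otherwise $V$ is a tensor product of absolutely irreducible $\mathbb F_qK_\ell$-modules, and each $\ell$ divides $q-1$. By (F1), all the $K_\ell$ are monomial in one basis.

Put $m_\ell=(q-1)_\ell$ and choose the coordinates of $v$ successively. By Lemma 2.1(a), regularity for $\ell$ is ensured by excluding at most $1+m_\ell$ values at each step. For odd $q$ we have
$$\sum(1+m_\ell)\le1+\prod m_\ell\le(q+1)/2\le q-3.$$
For even $q$ and at least two primes, $\sum(1+m_\ell)<\prod m_\ell<q$. For even $q$ and one prime, take $v=w_\ell-\tau_\ell$. ∎

**Lemma 2.3.** Let an abelian group of odd order act transitively on a block system. Fix the components of $v$ in all blocks except $X$. Then at most one value of $v_X$ makes $v$ fixed by an element that moves $X$.

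*Proof.* Suppose that $g,h$ move $X$ and fix two such vectors $v,v'$ respectively. Replacing $h$ by $h^{-1}$ if necessary, we have $Y=Xg^{-1}h^{-1}\ne X$. Also $Yg,Yh\neq X$. Hence $v_X=v_Yhg=v_Ygh=v'_X$. ∎

For the last lemma, fix a finite set of primes. A *list* consists of three symbols, each having a $p$-colour for every prime $p$ in the set. It is *admissible* if its three $p$-colours are distinct for every $p$, except possibly for one odd prime, for which they are not all equal.

**Lemma 2.4.** Let $S\le\mathrm{Sym}(\Delta)$ be solvable, and let $S_p\le S$ be $p$-subgroups. Given an admissible list at each point, one can choose a symbol from each list so that the $p$-colouring is distinguishing for $S_p$, for every $p$.

*Proof.* We may assume that $S$ is transitive. On each minimal block of imprimitivity we find three solutions that form an admissible list when coloured by their $S_p$-classes. Induction on the set of blocks then completes the proof. So let $S$ be primitive, and hence affine, of degree $k=s^d$.

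*Degree 2.* Call an unordered pair of distinct $2$-colours a *type*. Each symbol at the first point extends to at least two types, and any two symbols together extend to at least three. By Hall's theorem, the three symbols extend to distinct types. These solutions form an admissible list.

*Degree 4.* Label the points so that $S_3$ fixes $0$ and $S_2$ preserves $\{01\mid23\}$. Call a type *safe* if, whatever symbol is at $1$, it can be realized on $\{2,3\}$ without $1,2,3$ all having the same $3$-colour.

There are at least two safe types. Label the lists at $2,3$ as $\{a,b,c\}$ and $\{a',b',c'\}$, so that only corresponding symbols can share a $2$-colour. The six non-corresponding pairs form a hexagon. At least two of its edges join different $3$-colours, and their types are safe. If only one type arises this way, these edges are exactly $ab'$ and $ba'$, say. Then $a,b,c'$ have one $3$-colour and $a',b',c$ have another. If $c,c'$ have different $2$-colours, they give a second safe type. Otherwise $ac'$ and $ca'$ have the same type, which is safe.

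The $2$-class of a solution is determined by an unordered pair of distinct types. Using two safe types, each symbol at $0$ extends to a solution. Any two symbols at $0$ give at least three types on $\{0,1\}$, and hence at least three such pairs. Hall's theorem applies again.

*Other degrees.* Choose a point $0$, fixed by $S_2$ if $k$ is odd. At the other points choose symbols independently with probabilities $\frac14,\frac14,\frac12$, arranged so that every colour has probability at most $\frac12$.

For each subgroup of order $p$ in $S_p$, consider the event that the $p$-colours are constant on each of its orbits, ignoring $0$. If no event occurs, the three symbols at $0$ give the required solutions, since distinct colours at $0$ give distinct multisets of colours.

A subgroup with $c$ nontrivial orbits contributes probability at most $2^{1-(p-1)c}$ for odd $p$. For $p=2$ it contributes at most $(3/8)^{c-1}$, or $(3/8)^c$ if $k$ is odd. For prime $k\ge5$ the total is at most $(1+\log_2(k-1))2^{1-2(k-1)/3}<1$. For small degrees we have the following totals, all less than $1$.

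| $k$ | overgroup of $S$ | bound |
|---|---|---|
| 3 | $\mathrm{Sym}(3)$ | $3/8+1/2$ |
| 8 | $A\Gamma L_1(8)$ | $7(3/8)^3+2^{-3}+2^{-5}$ |
| 9 | $AGL_2(3)$ | $4(3/8)^3+(3/8)^4+3\cdot2^{-3}+10\cdot2^{-5}$ |
| 16 | $A\Gamma L_1(16)$ or $\mathrm{Sym}(4)\wr C_2$ | $4(3/8)^3+39(3/8)^5+4\cdot2^{-7}+2^{-11}$ |

In general, a subgroup moving $\mu$ points contributes at most $\frac83\,2^{-2\mu/3}$, and $\mu\ge k-k/s$. For $k=25,27,32$ there are at most $400$ events, each with $\mu\ge18$ (for $k=32$, use $S\le A\Gamma L_1(32)$). For $k\ge49$, use the Pálfy–Wolf bound $|S|\le24^{-1/3}k^{13/4}$ (see [MW, §3]). Again the totals are less than $1$. ∎

## 3. Reduction to a statement about linear groups

Let $H\le GL(V)$ be solvable and irreducible, with $r$ odd. Let $\ell$ range over the odd primes other than $r$. Suppose that $N_\ell\trianglelefteq H$ is generated by $\ell$-elements and centralizes every chief factor of $H$ of order prime to $2\ell$. Then $N_\ell$ is $p$-nilpotent for $p\ne2,\ell$, so it is a $\{2,\ell\}$-group. Fix $D_\ell\in\mathrm{Syl}_\ell(N_\ell)$.

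**Proposition 3.1.** One can prescribe

- for each $\ell$, a vector in each $2$-factor of an $H$-chief series of $N_\ell$, and
- a vector $u\in U$, where $U=0$ or $U$ is an $\ell$-chief factor of $H$ inside $N_\ell$ for one $\ell$,

with the following property. Let each $K_\ell\le D_\ell$ fix its prescribed vectors, and let $K_2\le H$ be a $2$-group fixing $u$. Then for all $w,\tau_2,\tau_\ell\in V$ there is $v\in V$ with
$$C_{K_\ell}(v+\tau_\ell)=1\ \text{ for all }\ell,\qquad C_{K_2}(v+\tau_2)\le C_H(w)\cap C_H(U).$$

*Proof of Theorem 1, assuming Proposition 3.1.* Fix a chief series $G=G_0>\dots>G_n=1$, with factors $V_i=G_{i-1}/G_i$.

Let $P,Q$ be Sylow $p$-subgroups, let $K=P\cap QG_{i-1}$, and let $g\in G_{i-1}$ have image $v\in V_i$. If $V_i$ is a $p$-group, then $P\cap Q^gG_i=K$. Otherwise, modulo $G_i$, Sylow's theorem gives $K\le Q^t$ for some $t\in V_i$, and so
$$P\cap Q^gG_i=C_K(v-t).\tag{1}$$
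In particular, there are *targets* $w_{p,i}\in V_i$, one for each $p'$-factor, with $P_p\cap S_p=\bigcap_iC_{P_p}(w_{p,i})$.

We construct $x=g_1\cdots g_n$ with $g_i\in G_{i-1}$. Start with $K_p=P_p$. By (1), step $i$ consists of choosing $v\in V_i$ and replacing $K_p$ by $C_{K_p}(v+\tau_p)$ for every $p\nmid|V_i|$, where the $\tau_p$ depend on earlier choices. We need the final groups to fix their targets.

For odd $\ell$, let $C_{\ell,i}$ be the intersection of the centralizers of those $V_j$, $j\le i$, whose order is prime to $2\ell$. For each $V_i$ of odd order, apply Proposition 3.1 to $H=G/C_G(V_i)$. Take $N_\ell$ to be generated by the $\ell$-elements in the image of $C_{\ell,i-1}$, and $D_\ell$ to be the image of $P_\ell\cap C_{\ell,i-1}$. The hypotheses hold because $G_{i-1}$ centralizes $V_i$.

This $N_\ell$ embeds $G$-equivariantly in $C_{\ell,i-1}/C_{\ell,i}$. For fixed $\ell$ these sections belong to one normal series, and $C_{\ell,i}\ge G_{i-1}$. By the Jordan–Hölder theorem, their chief factors can be matched injectively with isomorphic factors $V_j$, with $j<i$ for those in the $i$th section.

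Use this matching to replace targets $w_{\ell,j}$ by the prescribed vectors, and a target $w_{2,j}$ by each prescribed $u$. No target is replaced twice, since the order of $U$ determines its prime $\ell$.

Now descend the series. Before step $i$, each $K_p$ will fix its new targets with $j<i$, and $K_\ell\le C_{\ell,i-1}$. If $|V_i|$ is odd, Proposition 3.1 performs the step.

If $|V_i|$ is even, work in $H=G/C_G(V_i)$. Then $F(H)$ has odd order and $K_\ell$ centralizes $O_{\ell'}(F(H))$. For distinct odd primes $\ell,p$, it follows that $[K_\ell,K_p]\le C_H(F(H))=Z(F(H))$. So $K_p$ normalizes $K_\ell Z(F(H))$, and hence its unique Sylow $\ell$-subgroup. Thus $[K_\ell,K_p]$ is an $\ell$-group. By symmetry it is trivial, and Lemma 2.2(b) performs the step.

Finally, by the conclusion of Proposition 3.1, the final $K_p$ centralizes every factor in which its target was replaced. So it fixes all its original targets. ∎

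It remains to prove Proposition 3.1. We may assume $\tau_2=0$. The vector $u$ will come from the following lemma.

**Lemma 3.2.** Let $U$ be an $\ell$-chief factor of $H$ inside $N_\ell$. Let $X\mapsto U_X$ be an $H$-equivariant assignment of proper subgroups of $U$ to the blocks of a block system. There is $u\in C_U(D_\ell)$ such that the set $I=\{X:u\notin U_X\}$ satisfies $\bigcap_{X\in I}U_X=0$.

*Proof.* Choose $u\in C_U(D_\ell)$ with $I$ maximal. The intersection is $D_\ell$-invariant. If it is nonzero, it contains a nonzero $D_\ell$-fixed vector $u'$. The intersection of all the $U_X$ is zero, so $u+u'$ gives a larger set. ∎

Every $K_p$ fixes $u$ and hence preserves $I$. We shall colour $I$ and its complement separately, **replacing $K_2$ by $C_{K_2}(U)$ on the complement**. Write $B$ for the stabilizer of a block $X$ in the relevant $2$-group. In both cases,
$$B\text{ fixes a nonzero element of }U/U_X.\tag{2}$$
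The replacement is justified once we know that $C_{K_2}(v)$ centralizes $U/U_X$ for every $X\in I$, since it then centralizes $U$. When $U=0$, we simply let $B$ be the stabilizer in $K_2$.

## 4. The case where some $O_\ell(N_\ell)$ is nontrivial

Suppose $O_s(N_s)\ne1$, and let $U$ be a minimal normal subgroup of $H$ inside it. Refine the homogeneous components of $U$ to a block system with each $H_X$ primitive. Let $H^0$ be the kernel of the action on blocks.

Put $U_X=C_U(X)$, which has index $s$, and choose $u$ by Lemma 3.2. Use the notation of (F2) for $H_X$. Then $s\mid q-1$, so $q\ge7$. By (2), $B$ centralizes the scalars of order $s$.

If $\ell$ is not a Mersenne prime, prescribe $D_\ell$-regular vectors. Then $K_\ell$ centralizes all $\ell'$-chief factors, so $K_\ell\le O_\ell(H)$.

Suppose that $\ell$ is Mersenne and $e$ is cube-free. Every $2$-chief factor of $H^0$ is a chief factor of some $H^0_X$. By (F2) it has dimension at most $5$, since the Sylow $2$-subgroups of $Sp_4(p)$ have sectional rank at most $5$. The odd Sylow subgroups of $GL_5(2)$ are abelian. By Clifford's theorem, $D_\ell\cap H^0$ therefore acts as an abelian group on every $2$-chief factor of $H$. Prescribe vectors regular for it. In the remaining case prescribe arbitrary vectors. Thus
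$$\text{if $e$ is cube-free, every }K_\ell\cap H^0\text{ acts on }X\text{ inside }F.\tag{3}$$

Call $y\in X$ *good* if $C_B(y)\le C_B(w_X)$ and each $y+(\tau_\ell)_X$ is regular for $K_\ell\cap H^0$. Its $p$-colour is the orbit of $y+(\tau_p)_X$.

It suffices to find an admissible list of good vectors in each block. Indeed, apply Lemma 2.4 to $I$ and to its complement. Then $C_{K_2}(v)$ fixes each block in $I$ and fixes $u$, so it centralizes $U$. Hence it fixes every block, and so fixes $w$. Each $C_{K_\ell}(v+\tau_\ell)$ lies in $H^0$ and is therefore trivial.

### 4.1. The case $e\in\{1,2,4\}$ and $3\nmid m$

Let $y=w_X$ if this is nonzero, and otherwise let $y$ be any nonzero vector. Let $B_1\le\Gamma L_1(q)$ be induced by the stabilizer of $\mathbb F_qy$ in $B$. Define a set $Y\subseteq\mathbb F_qy$ as follows.

1. If $B_1$ is semiregular on nonzero vectors, put $Y=\mathbb F_q^*y$.
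2. Otherwise $q=q_0^2$ and $s\mid q_0-1$. If $q_0+1$ is a power of $2$, then $q_0$ is prime; put $Y=\mathbb F_{q_0}^*y$.
3. In the remaining case, let $Y$ consist of the $B_1$-regular vectors. There are at most $(q_0+1)_2$ nonlinear involutions, so $|Y|\ge\frac23(q-1)$.

Every vector in $Y$ satisfies the condition for $B$. Let $n$ be the odd part of $q-1$, and let $\omega$ be its number of prime divisors. By (3), at most $\omega$ vectors in $Y$ are not good.

In cases 1 and 2, $|Y|=tn$ with $t\ge2$, and each $2$-colour occurs at most $t$ times. In case 3 we have $\omega\ge2$. There each $2$-colour occurs at most $|Y|/3$ times, because the scalars of order $s$ permute the $B_1$-orbits semiregularly.

For $\ell\ge5$, the group $(K_\ell)_X\cap C$ is scalar. For $\ell=5$ this uses $K_5\le O_5(H)$. So an $\ell$-colour occurs at most $c_\ell=n_\ell f_\ell$ times.

In $(K_3)_X\cap C$, cubes and commutators are scalar. Since $3\nmid em$, determinants show that this group is abelian and that each element is a scalar times an element with cube $1$. Evaluating a common eigenfunctional that does not vanish on $y$ shows that a $3$-colour occurs at most $c_3=\max(3,n_3)f_3$ times.

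Let $\gamma=\sum_{\ell\mid f}c_\ell$. For $\ell\mid f$ we have $n_\ell\le\ell(q^{1/\ell}-1)/2$, so $\gamma\le\frac32fq^{1/3}$. Recall that $\ell\ne r$. Thus, if $\gamma\ne0$, then $q\ge125$, $n\ge31$ and $\gamma\le(q-1)/5$. If moreover $f$ is even, then $\gamma\le(q-1)/60$. In case 2, $\gamma=0$.

Choose three good vectors successively.

If $\omega=1$, allow the third to repeat an $s$-colour. Put $\delta=0$ if $3\mid n$, and $\delta=2$ otherwise. The second and third choices exclude at most
$$t+n+\delta+\gamma\qquad\text{and}\qquad1+2(t+\delta+\gamma)$$
vectors respectively. Both numbers are less than $tn$.

If $\omega\ge2$, then $n\ge15$ and $\sum_{\ell\mid n}n_\ell\le n/3+3$. Deleting two $2$-colours leaves at least $t(n-2)$ vectors, or at least $\frac29(q-1)\ge\frac{16}9n$ in case 3. The odd primes exclude at most $2n/3+8+2\gamma$ more, which is smaller. So the required list exists.

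### 4.2. The remaining primitive blocks

Put $Q=q^m$ and $\bar C=C/Z$, so that $|X|=Q^e$. We find three good $B$-regular vectors with all colours distinct.

A $p$-subgroup of $Sp_{2k}(t)$, for a prime $t\ne p$, has order at most $t^{3k}$. With (F2), this gives $|\bar C|_p\le e^3e_p/p$ for $p\mid e$, and $|\bar C|_p\le e^3$ otherwise. Every prime divisor of $|\bar C|$ is at most $e+1$. Hence
$$|\bar C|_2\le e^4/2,\qquad\sigma:=\sum_{p\mid|\bar C|}|\bar C|_p\le e^4.$$

Let $\alpha$ be the proportion of eigenvectors of involutions in the image of $B_X\cap C$ in $\bar C$. Let $\beta$ be the sum of the corresponding proportions for elements of order $\ell$ coming from $K_\ell\cap H^0$.

We must also exclude the orbits of up to two earlier choices, and the vectors fixed by scalar or nonlinear elements of prime order. Their proportion is at most
$$\varepsilon=3fq\sigma Q^{-e}+(\sqrt q+1)|\bar C|_2Q^{-e/2}+q\sigma Q^{-2e/3}.$$
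The first term covers the orbits and scalars. The second covers nonlinear involutions and is present only for even $f$, so $q\ge25$. The third covers nonlinear elements of odd order. By (3), it is present only when $f>1$ and $e\ge8$.

We need $\alpha+\beta+\varepsilon<1$. First let $e\ge5$. Since every prime divisor of $e$ divides $q-1$, the formula gives $\varepsilon<0.26$. We use (F3) to show that $\alpha+\beta<0.7$.

**Bounds for $\alpha$.**

*Suppose $e=db$, where $d=e_2$ and $b>1$.* The Sylow $2$-subgroups of symplectic groups in odd characteristic are products of iterated wreath products of generalized quaternion groups with $C_2$. If $i(P)$ counts solutions of $x^2=1$, then $i(P\wr C_2)=i(P)^2+|P|$. By induction, a $2$-group acting on the odd part of $F/Z$ induces at most $\lfloor b^2/4\rfloor$ such solutions.

At most $2d^2$ involutions have $\theta=1/2$, and none do unless $4\mid e$. Therefore
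$$\alpha\le4d^2Q^{-e/4}+2\lceil d^4/2\rceil\lfloor b^2/4\rfloor Q^{-e/3},$$
with the first term omitted unless $4\mid e$. This is at most $32/49$, attained at $e=6$. At $e=24$ it is less than $0.01$, and it stays below $0.01$ for $e\ge27$.

*Suppose $e=8$.* A $2$-subgroup $S$ of $C/F$ acts faithfully on the Fitting subgroup of $C/F$. That subgroup is an odd-order nilpotent subgroup of $Sp_6(2)$, so it is cyclic, a $2$-generator $3$-group, or $C_3^3$. In the first two cases $S$ has at most five involutions. In the third it permutes three orthogonal planes, and its preimage in $\bar C$ embeds in $D_8\times(D_8\wr C_2)$.

In all cases there are fewer than $264$ involutions, and at most $20$ have $\theta\ne0$. So
$$\alpha\le20(Q^{-2}+Q^{-6})+528Q^{-4}<0.63.$$

*Suppose $e=16$.* There are at most $128$ cosets of $F/Z$ to consider. Apart from involutions with $\theta=0$, each contains either at most four with $\theta=1/2$ or at most sixteen with $\theta=1/4$. So $\alpha\le128(8Q^{-4}+512Q^{-8})<0.44$.

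*For larger powers of $2$,* we have $\alpha\le e^4Q^{-e/4}<0.19$.

**Bounds for $\beta$.** An $\ell$-subgroup of $\bar C$ of order $h$ contributes at most $3h/2$ eigenspaces. This gives the following bounds.

- For cube-free $e$, (3) gives $\beta\le\frac32e^2Q^{-2e/3}<0.03$.
- For $e=8$, we have $\beta\le\frac32(81+5+7)Q^{-4}<0.06$.
- For $e=16$, we have $\beta\le\frac32e^4Q^{-8}<0.02$.
- Otherwise $\beta\le\frac32e^4Q^{-\lceil0.28e\rceil}$. This is less than $0.61$ for $e=24$, and less than $0.14$ for the remaining values $27,32,40,\dots$.

Thus $\alpha+\beta<0.7$ whenever $e\ge5$.

If $e=3$, then $\bar C\le3^2.SL_2(3)$, so $\sigma\le35$, $|\bar C|_2\le8$ and $\alpha+\beta\le Q^{-1}+13Q^{-2}$. The total is less than $1$ for $Q\ge13$. For $Q=7$, the primes $2$ and $3$ give at most $56$ and $73$ nonregular vectors. Earlier choices exclude at most $2(16+81)$ more. The sum is $323<343$.

Finally, if $e\in\{2,4\}$ and $m\ge3$, then $\alpha\le254/343$, $\beta=0$ and $\varepsilon<0.1$. This proves Proposition 3.1 when some $O_\ell(N_\ell)\neq1$.

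## 5. The case where every $O_\ell(N_\ell)$ is trivial

### 5.1. Prescribing the vectors

Fix $\ell$ and omit it from the notation. Put $E=O_2(N)=F(N)$. Let $W_j$ be the $2$-factors of an $H$-chief series of $N$ through $\Phi(E)$ and $E$.

**Lemma 5.1.** The vectors can be prescribed so that $K_\ell$ is elementary abelian and lies in a subgroup $L\le D$ with the following properties. There is a $2$-group $A=[A,L]$ such that $R=A\rtimes L$ is normal in $H$, and:

(a) $R$ centralizes $\Phi(A)$.

(b) If $D$ has a regular vector on a sum of some of the $W_j$, then $R$ centralizes that sum.

(c) In a decomposition of $A/\Phi(A)$ into irreducible $L$-modules, the summands on which $L$ acts as an abelian group have order $\ell+1$ and pairwise distinct kernels.

(d) If there is any other summand, then $\ell=3$, the summand has dimension $6$, and $L$ acts on it as $3^{1+2}$.

*Proof.* If $\ell$ is not Mersenne, prescribe regular vectors and take $R=1$. So assume that $\ell$ is Mersenne. In each $W_j$, choose a system of primitive blocks for $H$, and refine it to lines for $D$. The lines have order at most $\ell+1$.

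For a set $J$ of indices, let $D_J$ be the subgroup fixing every line in the factors indexed by $J$. Call $J$ *sufficient* if $D_J$ has a regular vector on $\bigoplus_{j\notin J}W_j$. The set indexing $E/\Phi(E)$ is sufficient: $D$ is faithful on those factors, so $D_J$ is elementary abelian.

Choose a minimal sufficient subset $J$ of this set. Let $T$ be the kernel of $D_J$ on $\bigoplus_{j\notin J}W_j$. Then $T$ is elementary abelian. Outside $J$, prescribe a $D_J$-regular vector. Inside $J$, prescribe a vector whose nonzero components form a distinguishing set of lines. Then $K_\ell\le T$.

Put $R=\langle T^H\rangle$. It centralizes $\Phi(E)$ and all $\ell'$-chief factors of $H$ in $N/E$. Hence $RE/E$ is an $\ell$-group. Taking $A=R\cap E$ and $L=R\cap D$ gives the stated structure and (a).

If $D$ has a regular vector on the factors indexed by $J'$, then $J\setminus J'$ is sufficient: use that vector on $J'$ and the old regular vector elsewhere. So $J\cap J'=\emptyset$, proving (b). Minimality likewise gives:

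> (M) There is no nonempty $J'\subseteq J$ and $w'\in\bigoplus_{J'}W_j$ such that $C_D(w')$ fixes every line of this sum and $C_T(w')$ centralizes it.

Since $T$ fixes every primitive block, so does $R$. On each block, $R$ induces the same group as $L$. By (F2), this group acts homogeneously and is cyclic or a central product of a cyclic and an extraspecial group.

For (c), take the factors of $A/\Phi(A)$ on which $L$ acts as an abelian group. Group their irreducible summands by kernel. The resulting components are sums of primitive blocks and are permuted by $H$. Those of order greater than $\ell+1$ therefore add up to $\bigoplus_{J'}W_j$ for some $J'\subseteq J$.

Each such component has at least two lines, and so has a proper nonempty distinguishing set of lines. This set is not conjugate to its complement under a group of odd order. Lemma 2.1(a) now gives a vector $w'$, nonzero on every such component, whose stabilizer fixes every line. Since $L$ induces a semiregular group on each component, (M) forces $J'=\emptyset$.

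For (d), suppose that $L$ is nonabelian on the blocks of $W_j$ and the conclusion fails. Then every orbit of a block stabilizer on that block's lines has length $n\ge5$. Such an orbit has distinguishing subsets of sizes $(n\pm1)/2$. This follows by induction up the $\ell$-ary tree, using the two sizes in $(\ell+1)/2$ and $(\ell-1)/2$ children.

We obtain two inequivalent distinguishing sets of lines in the block, each spanning more than $1/\ell$ of its dimension. An element of $L$ acting nontrivially on the block fixes at most $1/\ell$ of its dimension. An element of $T$ that fixes a vector fixes every line in its support pointwise. So vectors with these supports are $T$-regular on the block. Lemma 2.1(a) now contradicts (M). ∎

Since $A=[A,L]$, part (a) shows that $A'=\Phi(A)$ is central and elementary abelian. Also $L$ acts faithfully on $A$, because $O_\ell(N)=1$.

Suppose $\ell\ge7$. A summand of order $\ell+1$ is not self-dual, since $2$ has odd order modulo $\ell$. Its dual has the same kernel, so by (c) it does not occur. Thus $A/A'$ has no nonzero invariant bilinear form. Hence **$A$ and $L$ are elementary abelian when $\ell\ge7$**.

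Moreover, **the groups $R_\ell$ commute pairwise**. Suppose that $R_p$, with $p\ne\ell$, acts nontrivially on a chief factor in $A_\ell/A_\ell'$. It induces a normal $p$-group with no nonzero fixed vectors, which commutes with the image of $N_\ell$. Lemma 2.2(b) then contradicts Lemma 5.1(b). So $R_p$ centralizes all chief factors in $R_\ell/\Phi(A_\ell)$. By coprime action, its $p$-elements centralize $R_\ell$.

If every $R_\ell$ is trivial, take $U=0$ and $v=w$. Otherwise we shall make $v$ regular for $K_2$. Auxiliary choices below are made for one block in each orbit of the relevant $2$-group, and then transported to the others.

### 5.2. Some $R_\ell\ne1$ with $\ell\ge7$

Take $U=0$ and write $R_\ell=AL$. As blocks $X$, take the sums of $L$-orbits of eigenspaces of $A$.

By the Frattini argument, $AB=AC$ for a $2$-group $C$ normalizing $L$. It fixes one of the odd number of eigenspaces in $X$, say $Y$. Choose a $C$-invariant complement $\Sigma\cong C_\ell^d$ to the stabilizer of $Y$ in $L$. Then
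$$X=\bigoplus_{t\in\Sigma}Yt\cong Y\otimes\mathbb F_r\Sigma,$$
with $C$ acting diagonally. The group $A$ acts through a nontrivial $\Sigma$-submodule $\bar A\le\{\pm1\}^\Sigma$.

Modulo constants, $\{\pm1\}^\Sigma$ has one component of dimension $\ell-1$ for each hyperplane of $\Sigma$. By Lemma 5.1(c), $\bar A$ has index at least $2^{\ell-1}/(\ell+1)\ge8$ in each component. No element of $C$ inverts $\Sigma$, since $\bar A$ does not contain both a constituent and its dual.

Decompose $Y$ into cells for $C$. For a cell $\mathbb F_q$, let $\mathcal S$ be the group of functions $\Sigma\setminus\{1\}\to\mathbb F_q^*$, modulo constants and $\bar A$. The cell stabilizer acts on $\mathcal S$ through a $2$-group
$$\Gamma\le\mathrm{Gal}(\mathbb F_q/\mathbb F_r)\times GL(\Sigma),\qquad|\Gamma|\le(\ell+1)^d.$$

We claim that $\Gamma$ has three orbits on $\mathcal S$ with trivial stabilizers. If $d=1$ and $q=r$, then $\Gamma=1$ and $|\mathcal S|\ge4$.

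In the other cases, a pure field automorphism fixes at most half of $\mathcal S$. An involution acting nontrivially on $\Sigma$ requires $d\ge2$ and moves at least $\ell^{d-1}-1$ hyperplanes. Together, such involutions fix a proportion at most
$$2(\ell+1)^d\,8^{-(\ell^{d-1}-1)/2}\le\tfrac14.$$
The factor $2$ accounts for deleting the coordinate $1$. Finally, $|\mathcal S|\ge4^{\ell-2}$ if $d=1$, and $|\mathcal S|\ge\frac12 8^{\ell^{d-1}}$ if $d\ge2$. So $|\mathcal S|\ge12|\Gamma|$, proving the claim.

An element of $AC$ fixing a vector in one of these orbits acts on $\mathbb F_q\otimes\mathbb F_r\Sigma$ as an element of $\pm\bar A$ that is trivial away from $1$. It is then trivial at $1$ too, because $\pm\bar A$ is a proper submodule.

Apply Lemma 2.1(b) to all the cells in all the blocks. It gives components in $\bigoplus_{t\ne1}Yt$ that make $v$ regular for $K_2$, whatever the components in the spaces $Y$ are.

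By Lemma 2.2(a), at least three values of $v_Y$ make $(v+\tau_p)_Y$ regular for $K_p$, for all odd $p\ne\ell$. These groups commute with $L$, so this gives regularity on $X$. By Lemma 2.3, at most one of these values allows an element of $L$ moving $Y$ to fix $(v+\tau_\ell)_X$. Choose another. Then $C_{K_\ell}(v+\tau_\ell)$ fixes every eigenspace of $A$, so it is trivial.

### 5.3. Only $R_3=AL$ is nontrivial, and $A$ is abelian

Now $r\ge5$. Choose $U\le L$ so that $AU/A$ is a chief factor of $H$. As blocks, take the sums of $U$-orbits of eigenspaces of $A$. Let $U_X$ be the stabilizer in $U$ of an eigenspace in $X$. It is proper because $U$ acts faithfully on $A$. Choose $u$ by Lemma 3.2.

As before, $AB=AC$, where $C$ normalizes $L$ and fixes an eigenspace $Y$. By (2) and coprime action, $U=\langle t\rangle\times U'$, where $C$ centralizes $t$ and normalizes $U'\ge U_X$. Put $X_1=\sum_{g\in U'}Yg$. Then
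$$X=X_1\oplus X_1t\oplus X_1t^2.$$

Decompose $X_1$ into cells for $C$, each inside an eigenspace. For a cell $Z\cong\mathbb F_q$, a vector of $Z\oplus Zt\oplus Zt^2$ with three nonzero components has two ratios in $\mathbb F_q^*/\{\pm1\}$. The stabilizer in $AC$ acts on these pairs only through field automorphisms.

There are at least three orbits of pairs fixed by no nontrivial field automorphism. For $q=r$ there are $((r-1)/2)^2\ge4$. For $q=r^2$, only $(r-1)^2$ of the $((q-1)/2)^2$ pairs are fixed. Vectors with such ratios are regular.

Use these orbits as colours in Lemma 2.1(b), first on $I$ and then on its complement. An element trivial on $X$ centralizes $U/U_X$, so the resulting vector is $K_2$-regular. It is nonzero in each eigenspace of $A$. It stays regular when any of these components changes sign, since the colours do not change.

Now apply Lemma 2.3 to each nontrivial $K_3$-orbit of eigenspaces. After at most one sign change per orbit, $C_{K_3}(v+\tau_3)$ fixes every eigenspace, and so is trivial.

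### 5.4. Only $R_3=AL$ is nontrivial, and $A$ is nonabelian

Again $r\ge5$. Take the homogeneous components $X$ of $A$ as blocks.

The character of $A'$ on $X$ defines an $L$-invariant quadratic form on $A/A'$. It is linear on the radical of its bilinear form, so it vanishes there because $L$ has no trivial constituent. Thus $A_X$ is extraspecial, say of order $2^{1+2a}$, and $M_X=A_X/Z(A_X)$ is an $L$-module quotient of $A/A'$.

Call the two-dimensional summands of $M_X$ its *planes*. By Lemma 5.1(c), they are pairwise non-isomorphic, and hence nondegenerate and mutually orthogonal.

**We have $a\ge2$. If $a=2$, each block shares exactly one plane with some other block.** Otherwise $a\le2$, and the distinct modules $M_1,\dots,M_k$ among the $M_X$ have no planes in common. Then $A/Z(A)=\bigoplus M_i$. Also $A'$ has a basis $z_1,\dots,z_k$, where $z_i$ acts as $-1$ exactly on the blocks with $M_X=M_i$. The group $D_3$ permutes the spaces $M_i\oplus\langle z_i\rangle$. Each stabilizer is abelian on $M_i$, so it has two regular orbits on this space. Lemma 2.1(a) now contradicts Lemma 5.1(b).

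If $L$ acts as an abelian group on the $M_X$, let $U$ be a minimal $H$-invariant subgroup of its image on $\bigoplus_XM_X$. Let $U_X$ be the kernel of $U$ on $M_X$, and choose $u$ by Lemma 3.2.

Otherwise take $U=0$. If also $a\le5$, then $M_X$ has a unique summand as in Lemma 5.1(d). In the count below, use the extraspecial subgroup corresponding to this summand in place of $A_X$, and put $a=3$.

Write $X=X_0\otimes Y$, where $X_0$ is the absolutely irreducible module of dimension $e=2^a$ for the extraspecial group. Let $\bar B\le PGL(X_0)$ be the image of $B$. Let $B^0=B$ if $a\ge3$, and let $B^0$ be the subgroup fixing both planes if $a=2$.

Let $n$ count the solutions of $x^2=1$ in $\bar B^0$, and let $n_1$ count those with $\theta=1/2$. Let $\rho$ be the proportion of vectors in $X_0$ that are nonzero and are not eigenvectors of any involution in $\bar B^0$.

**The case $a=2$.** By (2), $\bar B^0\le V_4\times D_8$ and $|\bar B|\le32$. Hence $n\le24$. Identify $X_0$ with the $2\times2$ matrices, so that $V_4\le D_8\le PGL_2(r)$. An invertible matrix $x$ is counted by $\rho$ if $V_4^x\cap D_8=1$.

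There are $15$ pairs of involutions, each with at most $2(r+1)$ conjugating elements. The $24$ elements normalizing $V_4$ are counted three times. So
$$\rho r^4\ge(r-1)(r^3-31r+18).$$
For $r=5$, distinct Sylow $2$-subgroups of $PSL_2(5)$ intersect trivially, which gives $\rho r^4\ge4(120-24)=384$.

**The case $a=3$.** If $M_X$ is a sum of planes, (2) places $\bar B$ in $V_4\times(D_8\wr C_2)$ or $D_8\times(V_4\wr C_2)$. Otherwise $\bar B\le2^6.SD_{16}$, and the four noncentral involutions of $SD_{16}$ each fix eight vectors of $2^6$. In all cases $|\bar B|\le2^{10}$, $n\le176$ and $n_1\le8$. By (F3),
$$1-\rho\le8(r^{-2}+r^{-6})+352r^{-4}<0.89.$$

**The case $a\ge4$.** For $a=4,5$ we have $\bar B\le D_8\wr\mathrm{Sym}(a)$, so $n_1\le16$ and $n\le2064,\ 12384$ respectively. For $a\ge6$, use $n_1\le2^{4a+2}$ and the general bound $n\le|\bar B|\le2^{a^2+2a}$. Then
$$1-\rho\le2n_1r^{-e/4}+2nr^{-3e/8}<0.33.$$

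Now decompose $Y$ into cells for a $2$-group lifting the projective action of $B$. For a cell $Z$, consider the number of $B^0$-regular vectors of $X_0\otimes Z$ that remain after two orbits of the cell stabilizer are deleted. For $\dim Z=1$ it is at least
$$\rho r^e-2(r-1)_2|\bar B|.$$
For $\dim Z=2$, when $r\ge7$, it is at least
$$\bigl(\rho-2n(r+2)r^{-e}\bigr)r^{2e}-8(r+1)|\bar B|.$$
For the second bound, require the first coordinate to be counted by $\rho$. The remaining involutions $g\otimes h$ have $h$ nonscalar. There are at most $n(r+2)$ of these modulo scalars, and their eigenspaces have half the dimension.

Put $c=5$ if $(a,r)=(2,5)$, and $c=5\cdot3^{a-1}$ otherwise. Substituting the bounds for $\rho$ shows that at least $c^{\dim Z}|X_0\otimes Z|^{1/2}$ vectors remain. The closest cases are $128\ge5\cdot25$ and $736\ge15\cdot49$. By Lemma 2.1(b), at least
$$c^{\dim Y}|X|^{1/2}\tag{4}$$
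vectors in $X$ are $B^0$-regular and lie outside any two given $B$-orbits.

The elementary abelian group $(K_3)_X$ has order $\kappa\le3^{a+\dim Y}$. If $r=5$, then $\kappa\le3^{a+\lfloor\dim Y/2\rfloor}$. By (F3), an element acting nontrivially on $M_X$ fixes at most $|X|^{1/2}$ vectors. Avoiding the translates of these fixed spaces, and of two $K_3$-orbits, excludes at most
$$\tfrac12(\kappa-1)|X|^{1/2}+2\kappa$$
vectors. This is less than (4).

So each block has an admissible list of $B^0$-regular vectors $y$ for which the stabilizer of $y+(\tau_3)_X$ in $(K_3)_X$ centralizes $M_X$. Apply Lemma 2.4, separately on $I$ and its complement if $U\ne0$. Then $C_{K_3}(v+\tau_3)$ fixes every block and centralizes every $M_X$. It centralizes $A$, so it is trivial.

Finally, let $g\in C_{K_2}(v)$. If $U=0$, then $a\ge3$ and $g=1$. Otherwise $g$ fixes each block in $I$. Suppose that $a=2$ and $g$ interchanges the planes of some $X\in I$. Then $u$ acts nontrivially on both. A block sharing exactly one of them also lies in $I$, and $g$ cannot fix that block, a contradiction.

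Thus $g$ acts trivially on the blocks in $I$, so it centralizes $U$. It therefore fixes every block. If $a=2$, the same argument shows that it interchanges no planes. Hence $g=1$.

This completes the proof of Proposition 3.1, and hence of Theorem 1. ∎
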